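\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Open orbits and the higher moments of the quantum dwell time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moments of the Wigner-Smith matrix are compared with those of the delay
distribution of a short wave packet, which is the exact counterpart of the
diagonal sum over open orbits. The first three moments coincide. For every
real order $p\ge3$ their ratio is shown to lie between two positive constants
that depend only on $p$, whatever the dynamics, the coupling and the number
of channels. The best upper constant is one. The best lower constant is
attained by an isolated Breit-Wigner resonance for $p\le5$, and is determined
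to within a factor of order $p^{5/2}$ for larger $p$. For the generating
function of all the moments the Breit-Wigner bound is exact. No assumption of
chaos and no expansion in the inverse number of channels is used.
\end{abstract}

\maketitle

How much of the statistics of quantum delay times is fixed by the durations
of the orbits that cross a scatterer? Lewenkopf and Vallejos \cite{LV04}
inserted Miller's $S$ matrix \cite{Miller75} into the Wigner time delay
$\tau_W$ \cite{Wigner55,Smith60}. For a chaotic system with $N$ channels the
diagonal approximation gave them
\be
\label{eq:LV}
\langle\tau_W\rangle=\frac1N\sum_\mu p_\mu t_\mu ,
\ee
where $p_\mu$ is the probability and $t_\mu$ the duration of the open orbit
$\mu$. They left the integrable case open. They also found that the same
approximation fails for the autocorrelation of $\tau_W$, and concluded that
higher moments are beyond its reach.

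For chaotic cavities the failure was later repaired by including correlated
orbits \cite{KS}. Semiclassical diagrams now reproduce moments of the proper
delay times \cite{BK10,KSS14,Novaes} known from random matrix theory
\cite{BFB97,FS26}. These results all rest on chaos. For arbitrary dynamics,
the first two moments are known to agree with those of the delay distribution
of a wave packet \cite{BK10,Smilansky17,GVWW13,BGVW14}, while the higher
moments are in general different \cite{FS97}. For a single channel, related
comparisons with unspecified constants occur in the theory of inner functions
\cite{Ahern79}.

The present study shows that the wave packet distribution controls all the
higher moments from both sides, with explicit universal constants. The main
results are the lower bounds. The upper bound is deduced from a recent matrix
inequality of Kumar and Meka \cite{KM26}.

We set $\hbar=1$ and treat the two usual finite descriptions of a scatterer.
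The first uses an effective Hamiltonian,
\be
\label{eq:H}
S(E)=1-V^\dagger(K-iE)^{-1}V,\qquad K=iH+\frac12VV^\dagger ,
\ee
with $H$ any Hermitian $n\times n$ matrix and $V$ any $n\times N$ matrix.
The second uses a quantum map,
\be
\label{eq:M}
S(E)=U_{00}+zU_{01}(1-zW)^{-1}U_{10},\qquad z=e^{iE},
\ee
where $U_{00}$, $U_{01}$, $U_{10}$ and $W$ are the blocks of any unitary
matrix on $\mathbb{C}^N\oplus\mathbb{C}^n$. Bound states do not affect $S$ and
are removed. Thus the eigenvalues of $K$ have positive real part, and those
of $W$ lie inside the unit circle. The brackets $\langle\cdots\rangle$ denote
$\int dE/2\pi$, over the real line for (\ref{eq:H}) and over one period for
(\ref{eq:M}). We write $\|X\|^2=\tr X^\dagger X$ and $x_+=\max(x,0)$.

The proper delay times are the eigenvalues of the Wigner-Smith matrix
$Q=-iS^\dagger dS/dE$, and $\tau_W=\tr Q/N$. The delay distribution of a short
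wave packet, summed over channels, is the squared Fourier transform of $S$.
For $t>0$ it reads, in the two descriptions,
\be
\fl
P(t)=\|V^\dagger e^{-Kt}V\|^2
\qquad\mbox{and}\qquad
P(t)=\sum_{j\ge1}\|U_{01}W^{j-1}U_{10}\|^2\,\delta(t-j).
\ee
In the diagonal approximation $P(t)$ becomes
$\sum_\mu p_\mu\delta(t-t_\mu)$. The quantities to be compared are
\be
\cQ_p=\langle\tr Q^p\rangle ,\qquad \cT_p=\int t^pP(t)\,dt ,\qquad p\ge1 .
\ee

We prove the following for every system of the form (\ref{eq:H}) or
(\ref{eq:M}):
\ba
\label{eq:R1}
\cQ_p=\cT_p &&\qquad\mbox{for } p=1,2,3,\\
\label{eq:R2}
c_p\,\cT_p\le\cQ_p\le\cT_p &&\qquad\mbox{for real } 3\le p\le5,\\
\label{eq:R3}
C_p^{-1}\,\cT_p\le\cQ_p\le\cT_p &&\qquad\mbox{for all real } p\ge3,
\ea
where
\be
\label{eq:const}
c_p=\frac{\Gamma(2p-1)}{\Gamma(p)^2\,\Gamma(p+1)},\qquad
C_p=e^3\zeta(p)\,(p+2)^3\,\frac{\Gamma(p+1)}{4^p}.
\ee
In particular $c_1=c_2=c_3=1$, $c_4=5/6$ and $c_5=7/12$. Moreover, for every
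real $\lambda$,
\be
\label{eq:R4}
\sum_{p=1}^\infty\frac{\lambda^p}{p!}\,\cQ_p\;\ge\;
\sum_{p=1}^\infty\frac{\lambda^p}{p!}\,c_p\cT_p .
\ee
The case $p=1$ of (\ref{eq:R1}) is the exact form of (\ref{eq:LV}).

Two examples show how sharp these bounds are. A pure delay, $S=e^{iE}$, has
$\cQ_p=\cT_p$. A single Breit-Wigner resonance of width $w$ has
$Q=w/(E^2+w^2/4)$ and $P=w^2e^{-wt}$, so that
\be
\label{eq:BW}
\cQ_p=\frac{\Gamma(2p-1)}{\Gamma(p)^2}\,w^{1-p},\qquad
\cT_p=\Gamma(p+1)\,w^{1-p},\qquad \cQ_p=c_p\cT_p .
\ee
Hence both constants in (\ref{eq:R2}) are optimal, and (\ref{eq:R4}) can be
an equality. By Stirling's formula $c_pC_p=O(p^{5/2})$, so the lower constant
in (\ref{eq:R3}) is optimal up to this factor. In particular, the smallest
universal bound on $(\cT_p/\cQ_p)^{1/p}$ is asymptotic to $p/(4e)$ for large
$p$.

Let us begin by expressing both sets of moments through the decaying motion
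inside the scatterer. For (\ref{eq:H}) put $L_t=e^{-Kt}$. For (\ref{eq:M}) let
$L_t$ act on $L^2([0,1);\mathbb{C}^n)$ by
\be
(L_t\psi)(x)=W^j\psi(x-t+j),\qquad 0\le x-t+j<1,\quad j\in\mathbb{Z}.
\ee
In both cases $L_t$ is a semigroup of contractions that decays exponentially.
We call an operator $F$ local if it is any $n\times n$ matrix in the first
case, or multiplication by a bounded matrix function $F(y)$ in the second.
Correspondingly, $\Tr F$ means $\tr F$ or $\int_0^1\tr F(y)\,dy$. The operator
$L_t^\dagger L_t$ is local. For maps it multiplies by $W^{\dagger j}W^j$ with
$j=\lfloor y+t\rfloor$.

The survival function \cite{SS97}
\be
\sigma(t)=\Tr L_t^\dagger L_t
\ee
satisfies $\sigma(0)=n$ and $\sigma''=P$ for $t>0$. For (\ref{eq:H}) this
follows from $K+K^\dagger=VV^\dagger$. For (\ref{eq:M}), $\sigma$ interpolates
$\|W^j\|^2$ linearly, and one uses $U_{01}^\dagger U_{01}=1-W^\dagger W$ and
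$U_{10}U_{10}^\dagger=1-WW^\dagger$. Integration by parts gives
\be
\label{eq:Tsigma}
\cT_1=n,\qquad \cT_p=p(p-1)\int_0^\infty t^{p-2}\sigma(t)\,dt\qquad(p>1).
\ee

For a real function $a$ on $[0,\infty)$ of subexponential growth, define
\be
G_a(E)=\int_0^\infty a(s)\,e^{iEs}L_s\,ds,\qquad g=G_1,\qquad \rho=g+g^\dagger .
\ee
The semigroup law gives $gG_a=G_\alpha$ with $\alpha(s)=\int_0^sa$. Thus
$g^k=G_a$ for $a=s^{k-1}/(k-1)!$. For maps, $G_a$ is the Hilbert-Schmidt
operator with kernel
\be
\label{eq:kernel}
e^{iE(x-y)}\sum_{j\ge0}a(x-y+j)\,z^jW^j ,
\ee
where $a$ vanishes at negative arguments.

We need three facts about these operators. First, $\rho\ge0$ and its nonzero
eigenvalues are those of $Q$. For (\ref{eq:H}) one has $g=(K-iE)^{-1}$,
$Q=b^\dagger b$ and $\rho=bb^\dagger$ with $b=gV$ \cite{SZ97}. For
(\ref{eq:M}) put $b=(1-zW)^{-1}U_{10}$. The unitary matrix maps $(u,zbu)$ to
$(Su,bu)$, so
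\[
1-S(E)^\dagger S(E+\epsilon)=(1-e^{i\epsilon})\,b(E)^\dagger b(E+\epsilon),
\]
and again $Q=b^\dagger b$. By (\ref{eq:kernel}) the kernel of $\rho$ is
$e^{iE(x-y)}bb^\dagger$. In both cases $\langle bb^\dagger\rangle=1$, which
gives $\cQ_1=n=\cT_1$.

Second, for local $\Xi$, Parseval's identity gives
\be
\label{eq:parseval}
\langle\tr\,\Xi^\dagger G_{a}^\dagger G_{\tilde a}\,\Xi\rangle
=\int_0^\infty a(s)\tilde a(s)\,\Tr(\Xi^\dagger L_s^\dagger L_s\Xi)\,ds .
\ee
For maps, the energy average leaves only equal values of $j$ in
(\ref{eq:kernel}), and one substitutes $s=x-y+j$.

Third, $\langle\tr g^k\rangle=0$ for $k\ge2$. For (\ref{eq:H}) one closes the
contour in the upper half plane. For (\ref{eq:M}) the trace contains only
positive powers of $z$.

We turn to the sharp lower bounds. They come from the quantity
\be
\label{eq:defect}
\fl
\Delta(\lambda)=\tr(e^{\lambda\rho}-1-\lambda\rho)-\|e^{\lambda g}-1\|^2
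-2\,{\rm Re}\tr(e^{\lambda g}-1-\lambda g),
\ee
which for matrices is simply $\tr e^{\lambda\rho}-\|e^{\lambda g}\|^2$. With
$\xi=[g,g^\dagger]$, we claim that
\ba
\label{eq:D1}
\Delta(\lambda)\ge0 \qquad\mbox{for real }\lambda,\\
\label{eq:D2}
\Delta(-\lambda)\le\frac{\lambda^4}{24}\|\xi\|^2\qquad\mbox{for }\lambda\ge0,\\
\label{eq:D3}
\Delta(\lambda)=\frac{\lambda^4}{24}\|\xi\|^2+O(\lambda^5).
\ea
It suffices to prove these for matrices. Indeed, $\xi$, $\Delta(\lambda)$ and
its Taylor coefficients are continuous in the Hilbert-Schmidt norm of $g$, and
compressing $g$ to a finite dimensional subspace preserves $\rho\ge0$.

Inequality (\ref{eq:D1}) is Bernstein's \cite{Bernstein88}. H\"older's
inequality gives
$\|e^{\lambda g}\|^2\le\tr(e^{\lambda g^\dagger/m}e^{\lambda g/m})^m$, and the
right side tends to $\tr e^{\lambda\rho}$ as $m\to\infty$.

For the other two, put $Y(s)=e^{-s\rho}$ and
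$Z(s)=Y(s)-e^{-sg}e^{-sg^\dagger}$. Then
$Z'=-gZ-Zg^\dagger+[Y,g^\dagger]$, so that
\be
\label{eq:duhamel}
Z(\lambda)=\int_0^\lambda e^{-(\lambda-s)g}\,[Y(s),g^\dagger]\,
e^{-(\lambda-s)g^\dagger}ds .
\ee
Since $\rho\ge0$, both $e^{-sg}$ and $Y(s)$ are contractions for $s\ge0$. From
$[Y(s),g^\dagger]=-\int_0^sY(u)\,\xi\,Y(s-u)\,du$ we obtain
$\|[Y(s),g^\dagger]\|\le s\|\xi\|$, and hence $\|Z(s)\|\le s^2\|\xi\|/2$. The
same bound holds for $\tilde Z(s)=Y(s)-e^{-sg^\dagger}e^{-sg}$. Now take the
trace of (\ref{eq:duhamel}) and use $\tr Y(u)[Y(s),g^\dagger]=0$. This gives
\be
\Delta(-\lambda)=-\int_0^\lambda\tr\tilde Z(\lambda-s)\,[Y(s),g^\dagger]\,ds .
\ee
The Cauchy-Schwarz inequality and
$\int_0^\lambda\frac12(\lambda-s)^2s\,ds=\lambda^4/24$ yield (\ref{eq:D2}).
To leading order $\tilde Z(u)=u^2\xi/2$ and $[Y(s),g^\dagger]=-s\xi$, which
yields (\ref{eq:D3}).

Next we average (\ref{eq:defect}) over the energy. The last term drops out by
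the third fact above. In the second term $e^{\lambda g}-1=G_a$, where
\be
\fl
a(s)=\sum_{k\ge1}\frac{\lambda^ks^{k-1}}{k!\,(k-1)!},\qquad
a(s)^2=\sum_{p\ge2}c_p\frac{\lambda^ps^{p-2}}{(p-2)!}.
\ee
The second formula is Vandermonde's identity
$\sum_k{p\choose k}{p-2\choose k-1}={2p-2\choose p-1}$. Using
(\ref{eq:parseval}) and (\ref{eq:Tsigma}) we arrive at
\be
\label{eq:master}
\langle\Delta(\lambda)\rangle=\sum_{p\ge2}\frac{\lambda^p}{p!}\,(\cQ_p-c_p\cT_p).
\ee
The series converges for all $\lambda$, because $Q$ is bounded and $\sigma$
decays exponentially. Inequality (\ref{eq:D1}) now proves (\ref{eq:R4}).
Comparing (\ref{eq:master}) with (\ref{eq:D2}) and (\ref{eq:D3}) proves
(\ref{eq:R1}), and also
\be
\label{eq:four}
\cQ_4-\frac56\,\cT_4=\langle\|\xi\|^2\rangle .
\ee

Noninteger orders follow by a Mellin transform. Let $k<p<k+1$ with $k=3$ or
$4$. Write $[F]_k$ for a function of $\lambda$ minus its Taylor polynomial of
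degree $k$. Then
\be
\int_0^\infty\lambda^{-p-1}[e^{-\lambda q}]_k\,d\lambda=\Gamma(-p)\,q^p .
\ee
With $\lambda$ replaced by $-\lambda$, the function $a^2$ equals
$\lambda^2\psi(\lambda s)$, where $\psi(x)=J_1(2\sqrt x)^2/x$ is smooth and
bounded for $x\ge0$. The integral
$\int_0^\infty\lambda^{-p-1}[\lambda^2\psi(\lambda s)]_k\,d\lambda$ therefore
converges absolutely. By scaling, it is a constant times $s^{p-2}$. It follows
that
\be
\label{eq:mellin}
\int_0^\infty\lambda^{-p-1}[\langle\Delta(-\lambda)\rangle]_k\,d\lambda
=\Gamma(-p)\,(\cQ_p-m_p\cT_p),
\ee
with $m_p$ independent of the system. For a single resonance $\Delta$ vanishes
identically, so (\ref{eq:BW}) shows that $m_p=c_p$.

For $3<p<4$ the integrand of (\ref{eq:mellin}) is nonnegative by
(\ref{eq:D1}), and $\Gamma(-p)>0$. For $4<p<5$ it is nonpositive by
(\ref{eq:D2}), and $\Gamma(-p)<0$. In both ranges $\cQ_p\ge c_p\cT_p$. The
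integer orders follow by continuity in $p$. This proves the lower bound in
(\ref{eq:R2}).

Larger orders need a different argument. We show that every state surviving
for a long time forces a large proper delay time over some range of energies.
The use of an exponential time window together with Parseval's identity is
borrowed from quantitative proofs of the Gearhart-Pr\"uss theorem
\cite{HS10}. Put
\be
R(r)=\langle\tr(Q-r)_+\rangle ,\qquad\mbox{so that}\qquad
\cQ_p=p(p-1)\int_0^\infty r^{p-2}R(r)\,dr .
\ee

Fix $t>0$, $x>0$ and $0<\varepsilon<1/3$, and let $\gamma=x/t$. Take
$a(s)=e^{\gamma s/2}$ for $s\le t$ and $a(s)=0$ afterwards. Define the local
operator
\be
\Lambda=\int_0^te^{\gamma s}L_s^\dagger L_s\,ds .
\ee
Let $\Theta$ be the projector onto its eigenvalues above
$1/(\gamma\varepsilon^2)$, and put $\Xi=\Theta\,(t\Lambda)^{-1/2}$. The
Cauchy-Schwarz inequality gives $G_a^\dagger G_a\le t\Lambda$, so $G_a\Xi$ is a
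contraction at every energy. Consequently, for $r>0$,
\be
\label{eq:trial}
R(r)\ge\langle\tr\,\Xi^\dagger G_a^\dagger(\rho-r)G_a\Xi\rangle
=\Tr\,\Xi^\dagger(\Lambda_1-r\Lambda)\,\Xi .
\ee
Here we used $gG_a=G_\alpha$ and (\ref{eq:parseval}), with
\be
\Lambda_1=\int_0^t2a\alpha\,L_s^\dagger L_s\,ds
=\frac4\gamma\int_0^t(e^{\gamma s}-e^{\gamma s/2})\,L_s^\dagger L_s\,ds .
\ee
Since $L_s^\dagger L_s\le1$ and
$\int_0^\infty(e^{\gamma s/2}-\varepsilon e^{\gamma s})_+\,ds\le1/(\gamma\varepsilon)$,
we have
\be
\Lambda_1\ge\frac4\gamma\Big[(1-\varepsilon)\Lambda-\frac1{\gamma\varepsilon}\Big].
\ee
On the range of $\Theta$ the right side is at least
$(4/\gamma)(1-2\varepsilon)\Lambda$. Choosing $r=4(1-3\varepsilon)/\gamma$ in
(\ref{eq:trial}) therefore gives
\be
\label{eq:count}
R(r)\ge\frac{4\varepsilon}{x}\,\Tr\Theta .
\ee

It remains to relate $\Tr\Theta$ to the survival function. Let $\nu(t,y)$ be
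$\Tr$ of the projector onto the eigenvalues of $L_t^\dagger L_t$ above $y$, so
that $\sigma(t)=\int_0^\infty\nu(t,y)\,dy$. Because $L_s^\dagger L_s$ decreases
with $s$, we have $\gamma\Lambda\ge(e^x-1)L_t^\dagger L_t$. The min-max
principle then gives
\be
\Tr\Theta\ge\nu(t,y(x)),\qquad y(x)=\frac1{\varepsilon^2(e^x-1)} .
\ee
As $x$ runs from $0$ to $\infty$, $y(x)$ decreases from $\infty$ to $0$.
Integrating (\ref{eq:count}) over $y$ yields a bound valid at every time,
\be
\label{eq:survival}
\sigma(t)\le\frac1{4\varepsilon}\int_0^\infty x\,|y'(x)|\,
R\Big(\frac{4(1-3\varepsilon)t}{x}\Big)\,dx .
\ee
Multiply by $p(p-1)t^{p-2}$ and integrate over $t$. Since
$\int_0^\infty x^p|y'|\,dx=\varepsilon^{-2}\Gamma(p+1)\zeta(p)$, the result is
\be
\cT_p\le\frac{\Gamma(p+1)\,\zeta(p)}{4^p\,\varepsilon^3\,(1-3\varepsilon)^{p-1}}\;\cQ_p .
\ee
The choice $\varepsilon=1/(p+2)$ makes $(1-3\varepsilon)^{1-p}\le e^3$. This
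proves the lower bound in (\ref{eq:R3}).

We now establish the upper bound. Kumar and Meka \cite[theorem 9]{KM26} showed
the following, which Hein\"avaara \cite{Heinavaara26} had obtained for free
variables. Let $A$ and $B$ be Hermitian matrices, and let $B$ have orthonormal
eigenvectors $v_j$ with eigenvalues $\beta_j$. If $f\in C^2(\mathbb{R})$ has a
convex second derivative, then
\be
\label{eq:KM}
\tr f(A-B)\le\sum_j v_j^\dagger f(A-\beta_j)\,v_j .
\ee

We need only $f(t)=(t-r)_+^3$ with $r\ge0$, for which (\ref{eq:KM}) is quickly
checked. Absorb $r$ into $A$, replace the matrices by $A_s=\min(A,s)$ and
$B_s=\min(B,s)$, and put $X=A_s-B_s$. Both sides vanish when $s$ lies below the
two spectra. Away from the eigenvalues, the $s$ derivative of the right side
is $3\|(s-B_s)1_{A>s}\|^2=3\tr 1_{A>s}X^2$. That of the left side is
$3\tr(1_{A>s}-1_{B>s})X_+^2$, which is no larger.

Consider first a map. On periodic functions of $E$ with values in
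$\mathbb{C}^N$, the operator $\hat t=-i\,d/dE$ satisfies
$S^\dagger\hat tS=\hat t+Q$. Apply (\ref{eq:KM}) to the compressions of
$A=\hat t+Q$ and $B=\hat t$ to the Fourier modes $|k|\le\ell$. The eigenvectors
of $B$ are $e^{ikE}e_c$, with $e_c$ the channel basis. Shifting each term by
$k$ gives
\be
\label{eq:toeplitz}
\sum_{|k|\le\ell}\sum_c(e_c,f(Q_k)e_c)\le
\sum_{|k|\le\ell}\sum_c(e_c,f(\hat t+Q_k)e_c),
\ee
where $Q_k$ is the compression of $Q$ to the modes between $-\ell-k$ and
$\ell-k$.

As $\ell-|k|\to\infty$, the uniformly bounded operators $Q_k$ converge strongly
to $Q$. Hence the spectral measures on both sides converge weakly. Their
fourth moments are bounded uniformly in $k$ and $\ell$, because
$(\hat t+Q_k)^2e_c$ has norm at most $\sup_E\|Q'\|+\sup_E\|Q\|^2$. So the terms
of (\ref{eq:toeplitz}) are uniformly bounded and converge. Dividing by
$2\ell+1$ and letting $\ell\to\infty$, we obtain
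\be
\label{eq:upper}
\langle\tr f(Q)\rangle\le\sum_c(Se_c,f(\hat t)\,Se_c)=\int f(t)P(t)\,dt .
\ee

For (\ref{eq:H}), complete the contraction $W=e^{-\delta K}$ to a unitary
matrix and apply (\ref{eq:upper}) to the resulting map, with time step
$\delta$. Its delay times are the eigenvalues of
\[
\rho_\delta(E)=\delta\sum_{j\in\mathbb{Z}}e^{iEj\delta}L_{j\delta},
\qquad L_{-t}=L_t^\dagger .
\]
Its delay probabilities are the second differences of $\sigma$ at the points
$j\delta$. Since $\sigma''=P$, the inequality reads
\be
\int_{|E|<\pi/\delta}\tr f(\rho_\delta)\,\frac{dE}{2\pi}\le\int f_\delta(t)P(t)\,dt ,
\ee
where $f_\delta$ interpolates $f$ linearly between those points. As
$\delta\to0$, $\rho_\delta\to\rho$ at every energy. Fatou's lemma on the left
and dominated convergence on the right give (\ref{eq:upper}) again. Finally,
for $p>3$ the power $t^p$ is a positive multiple of
$\int_0^\infty r^{p-4}(t-r)_+^3\,dr$. Hence $\cQ_p\le\cT_p$, and the proof of
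(\ref{eq:R1})--(\ref{eq:R4}) is complete.

The fourth moment shows what the two bounds measure. Parseval's identity
applied to $S''=S(iQ'-Q^2)$, together with (\ref{eq:four}), gives
\be
\label{eq:sumrule}
\cT_4-\cQ_4=\langle\tr Q'^2\rangle ,\qquad
\langle\tr Q'^2\rangle+\langle\|\xi\|^2\rangle=\frac16\,\cT_4 .
\ee
The upper bound is thus attained exactly when $Q$ does not depend on the
energy. For (\ref{eq:H}) the lower bound is attained exactly when $K$ is
normal, that is, when the resonance states are orthogonal. Energy dependence
and nonorthogonality share a fixed total, set by $P$ alone.

The inequalities are linear in $\cQ_p$ and $\cT_p$, so they survive any
ensemble average. In particular, the averages of $\cQ_p$ and $\cT_p$ are finite
for the same orders $p\ge3$. As a check, take a chaotic cavity with $N\gg1$
ideal channels and unit mean dwell time. There $P(t)/N=e^{-t}$ and
$\cT_p/N=p!$, while $\cQ_p/N=1,2,6,22,90$ for $p=1,\dots,5$
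\cite{BFB97,BK10}. The first three values equal $p!$, and (\ref{eq:R2}) reads
$20\le22\le24$ and $70\le90\le120$.

Let us return to the Wigner time delay itself. For $N=1$ it equals $Q$. For
$N>1$, convexity gives $\langle\tau_W^p\rangle\le\cT_p/N$ for $p\ge3$. For a
map, (\ref{eq:sumrule}) also bounds the curvature of its autocorrelation
function $C(\epsilon)$,
\be
-C''(0)=\langle\tau_W'^2\rangle\le\frac1N\langle\tr Q'^2\rangle\le\frac{\cT_4}{6N}.
\ee
Two-sided bounds follow from $\det S$. This is a product of single resonance
factors, hence a one-channel $S$ matrix of the same type, and its delay time
is $N\tau_W$. Relations (\ref{eq:R1})--(\ref{eq:R4}) therefore hold for the
moments of $N\tau_W$, with $P$ replaced by the squared Fourier transform of
$\det S$.

Some such replacement is unavoidable. Two uncoupled channels, each with one
resonance, have the same $P$ wherever the resonances lie. Yet
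$\langle\tau_W^2\rangle$ depends on their separation. So no formula involving
only $P$ can give the correlation function studied in \cite{LV04}.

Classical orbits enter through the limit of $P$. Let $\cU$ be a
$d\times d$ quantization of an area preserving map, and let $\Pi$ project onto
an opening with $N$ channels. This is (\ref{eq:M}) with $U_{00}=0$,
$U_{01}=\Pi\cU$, $U_{10}=\Pi$ and $W=(1-\Pi)\cU$. Here $n$ is $d$ minus the
number of bound states. We assume only quantum-classical correspondence at
fixed times. That is, as $d\to\infty$, $N/d$ tends to the relative area $\mu>0$
of the opening, and the weight of $P/N$ at each integer time tends to the
classical probability of that escape time. Write $\overline{t^p}$ for the
classical moments.

By Kac's lemma \cite{Kac47}, $\overline t=v/\mu$, where $v$ is the fraction of
phase space swept by open orbits. The quantum mean is
$\langle\tau_W\rangle=n/N$, as in \cite{BGVW14}. Fatou's lemma gives
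\be
\frac v\mu\le\liminf\,\langle\tau_W\rangle\le\limsup\,\langle\tau_W\rangle\le\frac1\mu .
\ee
Thus (\ref{eq:LV}) holds whenever almost every orbit meets the opening, be the
dynamics chaotic, mixed or integrable. Otherwise it holds exactly when the
bound states make up the trapped fraction $1-v$ of all states. Fatou's lemma
and (\ref{eq:R3}) also give, for every $p\ge3$,
\be
\label{eq:classical}
\liminf\frac1N\langle\tr Q^p\rangle\ge C_p^{-1}\,\overline{t^p},
\ee
with $c_p$ in place of $C_p^{-1}$ for $p\le5$. A classical moment made infinite
by sticky orbits therefore forces the quantum moment to diverge in the
semiclassical limit. The opposite bound
$\limsup\langle\tr Q^p\rangle/N\le\overline{t^p}$ holds provided
$\cT_p/N\to\overline{t^p}$. This last condition is a separate assumption, since
very narrow resonances may dominate $\cT_p$.

To sum up, the exact counterpart of the diagonal sum over open orbits gives the
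first three moments of the proper delay times. It fixes every higher moment up
to constants that depend only on the order. The two extremes are a pure delay
and an isolated Breit-Wigner resonance. The latter is proved to be exactly
extremal for orders up to five and for the generating function. We conjecture
that $\cQ_p\ge c_p\cT_p$ also for $p>5$, where the present proof loses a factor
of order $p^{5/2}$.

\Bibliography{99}

\bibitem{LV04}
Lewenkopf C H and Vallejos R O 2004 {\it J. Phys. A: Math. Gen.} {\bf 37} 131

\bibitem{Miller75}
Miller W H 1975 {\it Adv. Chem. Phys.} {\bf 30} 77

\bibitem{Wigner55}
Wigner E P 1955 {\it Phys. Rev.} {\bf 98} 145

\bibitem{Smith60}
Smith F T 1960 {\it Phys. Rev.} {\bf 118} 349

\bibitem{KS}
Kuipers J and Sieber M 2007 {\it Nonlinearity} {\bf 20} 909 \\
Kuipers J and Sieber M 2008 {\it Phys. Rev.} E {\bf 77} 046219

\bibitem{BK10}
Berkolaiko G and Kuipers J 2010 {\it J. Phys. A: Math. Theor.} {\bf 43} 035101

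\bibitem{KSS14}
Kuipers J, Savin D V and Sieber M 2014 {\it New J. Phys.} {\bf 16} 123018

\bibitem{Novaes}
Novaes M 2022 Semiclassical approach to $S$ matrix energy correlations and
time delay in chaotic systems, arXiv:2202.08609 \\
Novaes M 2026 Semiclassical theory of transport, arXiv:2604.13193

\bibitem{BFB97}
Brouwer P W, Frahm K M and Beenakker C W J 1997
{\it Phys. Rev. Lett.} {\bf 78} 4737

\bibitem{FS26}
Fyodorov Y V and Savin D V 2026 Random matrix theory for chaotic wave
scattering and transport, arXiv:2606.10957

\bibitem{Smilansky17}
Smilansky U 2017 {\it J. Phys. A: Math. Theor.} {\bf 50} 215301

\bibitem{GVWW13}
Gr\"unbaum F A, Vel\'azquez L, Werner A H and Werner R F 2013
{\it Commun. Math. Phys.} {\bf 320} 543

\bibitem{BGVW14}
Bourgain J, Gr\"unbaum F A, Vel\'azquez L and Wilkening J 2014
{\it Commun. Math. Phys.} {\bf 329} 1031

\bibitem{FS97}
Fyodorov Y V and Sommers H-J 1997 {\it J. Math. Phys.} {\bf 38} 1918

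\bibitem{Ahern79}
Ahern P 1979 {\it Indiana Univ. Math. J.} {\bf 28} 311 \\
Verbitsky I E 1982 {\it Zap. Nauchn. Sem. LOMI} {\bf 107} 27

\bibitem{KM26}
Kumar R and Meka R 2026 A non-commutative binomial theorem, extensions, and
applications, arXiv:2611.33774

\bibitem{SS97}
Savin D V and Sokolov V V 1997 {\it Phys. Rev.} E {\bf 56} R4911

\bibitem{SZ97}
Sokolov V V and Zelevinsky V 1997 {\it Phys. Rev.} C {\bf 56} 311

\bibitem{Bernstein88}
Bernstein D S 1988 {\it SIAM J. Matrix Anal. Appl.} {\bf 9} 156

\bibitem{HS10}
Helffer B and Sj\"ostrand J 2010 From resolvent bounds to semigroup bounds,
arXiv:1001.4171

\bibitem{Heinavaara26}
Hein\"avaara O 2026 Convolution comparison measures, arXiv:2602.10373

\bibitem{Kac47}
Kac M 1947 {\it Bull. Am. Math. Soc.} {\bf 53} 1002

\endbib
\end{document}
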